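\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathrm{F}}
\newcommand{\SG}{S\Gamma}
\DeclareMathOperator{\FIM}{FIM}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[On finiteness properties and embeddings of monoids]{On topological finiteness properties and embeddings of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sufficient condition, based on diagonal maps, for a finitely generated monoid to be of type bi-$\F_\infty$. We use it to embed every countable (inverse) monoid in a finitely generated (inverse) monoid of type bi-$\F_\infty$. In particular, such monoids need not be finitely presented, which answers a question of Gray \& Steinberg. A finitely generated, recursively presented inverse monoid embeds in an inverse monoid of type bi-$\F_\infty$ which is finitely presented as a monoid. In the other direction, we show that an $E$-unitary inverse monoid with a finite special presentation is finitely presented as a monoid if and only if it is of type bi-$\FP_2$.
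\end{abstract}

\maketitle

\noindent An inverse monoid can have a finite inverse monoid presentation and yet no finite monoid presentation. Schein \cite{Schein} proved that this already happens for the monogenic free inverse monoid $\FIM(1)$, and Gray \& Steinberg \cite{GS21} traced the failure to homology by showing that $\FIM(1)$ is not of type $\FP_2$. Nyberg-Brodda \cite{NB} recently found a geometric criterion behind this fact. Answering a question of Cho \& Ru\v{s}kuc \cite{CR}, he deduced that $\FP_2$ and finite presentability coincide for finitely generated submonoids of $\FIM(1)$.

One would like to know how far finite presentability can be detected by such means. One-sided properties cannot detect it in general, since every monoid with a zero is of type $\FP_\infty$. A much stronger test is the two-sided topological property bi-$\F_n$ of Gray \& Steinberg \cite{GS22}, which implies bi-$\FP_n$ as well as left- and right-$\FP_n$. Every finitely presented monoid is of type bi-$\F_2$, and a group is of type bi-$\F_2$ exactly when it is finitely presented. Thus even the non-finitely presented groups of Bestvina \& Brady \cite{BB} fail this test. Gray \& Steinberg asked whether there is a finitely generated monoid of type bi-$\F_2$ which is not finitely presented, and noted that this is open even for inverse monoids \cite[after Theorem~7.12]{GS22}.

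We show that there are such monoids, and that they can contain any prescribed countable monoid. We first give a criterion for being of type bi-$\F_\infty$ which makes no reference to presentations (Theorem~\ref{Thm:criterion}). From it we deduce our main result: \textit{every countable monoid embeds in a finitely generated monoid of type bi-$\F_\infty$, which can be taken inverse if the given monoid is inverse} (Theorem~\ref{Thm:main}). This answers both forms of the question (Corollary~\ref{Cor:question}). We also prove a Higman embedding theorem for inverse monoids in which the target is of type bi-$\F_\infty$ and finitely presented \textit{as a monoid} (Corollary~\ref{Cor:higman}). This strengthens a theorem of Belyaev \cite{Belyaev}. Finally, we show that the answer to the question is the opposite one for $E$-unitary inverse monoids with a finite special presentation, and determine which of these are finitely presented as monoids (Theorem~\ref{Thm:special}).

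The closest results for groups are Leary's theorem \cite{Leary} that every countable group embeds in a group of type $\FP_2$, and the recent preprint \cite{OpenAI}, which embeds all finitely presented groups in a group of type $\F_\infty$. We use neither, and the literal analogue of our main result for groups is false. Our criterion is a uniform version of the classical argument that connected topological semilattices have trivial homotopy groups; see Taylor \cite{Taylor}. Diagonals are used to a similar end in the mitotic groups of Baumslag, Dyer \& Heller \cite{BDH}.

\section{Background and notation}

\noindent For inverse semigroup theory we follow Lawson \cite{Lawson}. Homomorphisms and embeddings of monoids preserve the identity.

\subsection{Topological setup}\label{Subsec:setup}
Let $M$ be a countable monoid, regarded as a discrete space. An \textit{$M$-complex} is a CW complex with commuting left and right actions of $M$, whose $n$-skeleton is obtained from its $(n-1)$-skeleton by attaching \textit{free cells} $M \times B^n \times M$ along equivariant maps. Subcomplexes are always unions of free cells. An $M$-complex is \textit{finite} if it has finitely many free cells. By induction on dimension, every compact subset of an $M$-complex lies in a finite subcomplex. If $X$ is a finite $M$-complex, then $X^k$ is a finite $M^k$-complex.

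An \textit{augmentation} of $X$ is a continuous equivariant map $\eps \colon X \to M$. We write $X[m] = \eps^{-1}(m)$ for its fibres. If there is an augmented $M$-complex with contractible fibres and finitely many free cells in each dimension, then $M$ is of \textit{type bi-$\F_\infty$}. For type bi-$\F_n$, finiteness is required only in dimensions at most $n$. (The definition in \cite{GS22} also allows projective cells, which we shall not need.) The cellular chains of such a complex resolve the bimodule $\Z M$. Hence bi-$\F_n$ implies \textit{bi-$\FP_n$}, the existence of a projective resolution of this bimodule which is finitely generated in degrees at most $n$.

If $M$ is generated by a finite set $A$, then its \textit{two-sided Cayley graph} has vertex set $M \times M$, and an edge $(x,a,y)$ from $(x,ay)$ to $(xa,y)$ for all $x,y \in M$ and $a \in A$. This is a finite $M$-complex, augmented by $(x,y) \mapsto xy$. Its fibres are connected, since a word for $x$ gives a path from $(1,xy)$ to $(x,y)$.

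\subsection{Equivariant lifts}
Let $\varphi,\psi \colon N \to M$ be homomorphisms, and let $Y$ be an $N$-complex. We say that a continuous map $f$, from $Y$ to $M$ or to an $M$-complex, is \textit{$(\varphi,\psi)$-equivariant} if $f(xpy) = \varphi(x)f(p)\psi(y)$ for all $x,y \in N$ and $p \in Y$.

\begin{lemma}\label{Lem:lift}
Let $E$ be an augmented $M$-complex with contractible fibres, and let $Y$ be a finite $N$-complex. Every $(\varphi,\psi)$-equivariant map $\eta \colon Y \to M$ has a $(\varphi,\psi)$-equivariant lift $Y \to E$, and any two such lifts are joined by a $(\varphi,\psi)$-equivariant homotopy. The image of each such lift or homotopy lies in a finite subcomplex of $E$.
\end{lemma}
\begin{proof}
Suppose a lift is defined on the boundary of a free cell $N \times B^n \times N$. As $\eta$ is constant on the ball $1 \times B^n \times 1$, the lift sends its boundary sphere into one fibre of $E$. It therefore extends over the ball, and then uniquely over the free cell by equivariance. So lifts extend from any subcomplex. Applying this to $Y$ and to $Y \times [0,1]$ proves the first assertion. Each image is contained in $MKM$ for a compact set $K$, which proves the second.
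\end{proof}

\section{A sufficient condition for bi-$\F_\infty$}

\subsection{Diagonal systems}\label{Subsec:diagonal}
For any set, consider the following four maps from its square to its cube:
\begin{align*}
s_1(x,y) &= (x,x,y), & s_2(x,y) &= (x,y,y), \\
s_3(x,y) &= (x,y,x), & s_4(x,y) &= (y,x,y).
\end{align*}
A \textit{diagonal system} on a monoid $M$ consists of homomorphisms $\mu \colon M^2 \to M$ and $\nu \colon M^3 \to M$, and elements $\delta, \bar\delta, \kappa, d_1, \dots, d_4 \in M$, such that
\begin{gather}
x\delta = \delta\,\mu(x,x), \qquad \mu(x,y)\,d_i = d_i\,\nu(s_i(x,y)), \label{Eq:D1}\\
\delta\bar\delta = 1, \qquad \delta d_i = \delta d_1, \qquad d_i\kappa = \bar\delta \label{Eq:D2}
\end{gather}
for all $x,y \in M$ and $1 \leq i \leq 4$.

Our examples come from pairing functions, as do Thompson's groups and Cartesian monoids, cf.\ \cite{Statman}. Let $\Omega$ be a countably infinite set, and fix a bijection $\Omega^2 \to \Omega$, written $(p,q) \mapsto \langle p,q\rangle$. Let $\PT(\Omega)$ be the monoid of partial maps of $\Omega$, acting on the right. For $x,y \in \PT(\Omega)$, define $x \otimes y$ by $\langle p,q\rangle \mapsto \langle px,qy\rangle$ whenever both $px$ and $qy$ exist. Then $\otimes$ is a homomorphism $\PT(\Omega)^2 \to \PT(\Omega)$. Define permutations $\alpha,\sigma$ and an injection $\delta$ by
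\[
\alpha \colon \langle\langle p,q\rangle,r\rangle \mapsto \langle p,\langle q,r\rangle\rangle, \qquad
\sigma \colon \langle p,q\rangle \mapsto \langle q,p\rangle, \qquad
\delta \colon p \mapsto \langle p,p\rangle .
\]
Since $1 \otimes 1 = 1$, we have for every $x \in \PT(\Omega)$ that
\begin{equation}\label{Eq:assoc}
(x \otimes 1) \otimes 1 = \alpha(x \otimes 1)\alpha^{-1}, \qquad 1 \otimes x = \sigma(x \otimes 1)\sigma^{-1}.
\end{equation}

\begin{lemma}\label{Lem:examples}
Let $B \subseteq \PT(\Omega)$ be a finite set containing $\alpha,\sigma,\delta$ and their inverses, and let $M_B$ be the monoid generated by all $b$ and $b \otimes 1$ with $b \in B$. Then $M_B$ has a diagonal system with $\mu(x,y) = x \otimes y$, $\nu(x,y,z) = (x \otimes y) \otimes z$ and $\bar\delta = \delta^{-1}$. If $B$ consists of partial injections and is closed under inversion, then $M_B$ is an inverse monoid.
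\end{lemma}
\begin{proof}
By \eqref{Eq:assoc}, the homomorphism $x \mapsto x \otimes 1$ sends each generator of $M_B$ into $M_B$. Hence it preserves $M_B$, and then so does $x \mapsto 1 \otimes x$. Thus $M_B$ is closed under $\otimes$. Put
\[
d_1 = \delta \otimes 1, \quad d_2 = (1 \otimes \delta)\alpha^{-1}, \quad d_3 = d_1\alpha(1 \otimes \sigma)\alpha^{-1}, \quad d_4 = \sigma d_3,
\]
and $\kappa = (\delta^{-1} \otimes 1)\delta^{-1}$. If we identify a triple $(p,q,r)$ with $\langle\langle p,q\rangle,r\rangle$, then $d_i$ sends $\langle p,q\rangle$ to $s_i(p,q)$. The map $\kappa$ sends $(p,p,p)$ to $p$, and is undefined on all other triples. Equations \eqref{Eq:D1} and \eqref{Eq:D2} follow at once; the domains in \eqref{Eq:D1} agree because both variables occur in each $s_i$. For the last claim, note that $(b \otimes 1)^{-1} = b^{-1} \otimes 1$.
\end{proof}

\subsection{Diagonals kill spheres}
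In the example above, $\delta(x \otimes y)\delta^{-1}$ is the intersection of the partial maps $x$ and $y$, which is a semilattice operation. We shall lift this operation, and some of its laws, to the fibres of a complex. The point of the next lemma is that finitely many free cells suffice to do so for all the fibres at once.

\begin{lemma}\label{Lem:key}
Let $M$ be a countable monoid with a diagonal system, and let $E$ be an augmented $M$-complex with contractible fibres. Let $X \subseteq E$ be a finite subcomplex, and let $v \in X[1]$. Then there is a finite subcomplex $E' \supseteq X$ such that inclusion induces the trivial map
\[
\pi_n(X[m],mv) \to \pi_n(E'[m],mv)
\]
for all $m \in M$ and $n \geq 1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:lift}, choose a $(\mu,\mu)$-equivariant map $\Phi \colon X^2 \to E$ lifting $(p,q) \mapsto \mu(\eps p,\eps q)$. Choose likewise a $(\nu,\nu)$-equivariant map $\Psi \colon X^3 \to E$ lifting $(p,q,r) \mapsto \nu(\eps p,\eps q,\eps r)$. By \eqref{Eq:D1}, the two maps
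\[
p \mapsto p\,\delta \qquad\text{and}\qquad p \mapsto \delta\,\Phi(p,p)
\]
lift the same map $X \to M$, and both are equivariant for the pair $(\id, x \mapsto \mu(x,x))$. Let $H_0$ be an equivariant homotopy from the first to the second. Again by \eqref{Eq:D1}, for $1 \leq i \leq 4$ the two maps
\[
(p,q) \mapsto \Phi(p,q)\,d_i \qquad\text{and}\qquad (p,q) \mapsto d_i\,\Psi(s_i(p,q))
\]
are $(\mu,\nu \circ s_i)$-equivariant lifts of the same map $X^2 \to M$. Let $H_i$ be an equivariant homotopy from the first to the second. Now use the two actions of $M$ on $E$ to define
\[
F_2 = \delta\,\Phi\,\bar\delta, \qquad F_3 = \delta d_1\,\Psi\,\kappa, \qquad K_0 = H_0\,\bar\delta, \qquad K_i = \delta\,H_i\,\kappa \quad (1 \leq i \leq 4).
\]
By \eqref{Eq:D2}, $K_0$ is a homotopy from the inclusion of $X$ to $p \mapsto F_2(p,p)$, and $K_i$ is a homotopy from $F_2$ to $F_3 \circ s_i$. For $m \in M$ we have
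\[
\delta\mu(m,m) = m\delta \qquad\text{and}\qquad \delta d_1\nu(m,m,m) = m\delta d_1 .
\]
Hence $F_2$, $F_3$ and all the $K_i$ commute with left multiplication by $m$, acting diagonally on powers of $X$. As $\delta\bar\delta = \delta d_1\kappa = 1$, they also take tuples of points of $X[m]$ into $E[m]$.

Next we deal with base points. The path $\gamma_0 = K_0(v,-)$ runs from $v$ to $F_2(v,v)$. The four paths $\gamma_i = K_i(v,v,-)$ all run from $F_2(v,v)$ to $F_3(v,v,v)$ in the contractible space $E[1]$. Choose homotopies, relative to end points, from $\gamma_1$ to $\gamma_2,\gamma_3,\gamma_4$. Let $E'$ be a finite subcomplex containing $X$, the images of these three homotopies, and the images of $\Phi,\Psi,H_0,\dots,H_4$. Being invariant, $E'$ also contains the images of $F_2$, $F_3$ and the $K_i$.

Fix $m$ and $n$. Put $\pi = \pi_n(X[m],mv)$ and $\pi' = \pi_n(E'[m],mv)$, both written multiplicatively, and let $f_1 \colon \pi \to \pi'$ be induced by inclusion. The maps $F_2$ and $F_3$ induce homomorphisms $f_2 \colon \pi^2 \to \pi'$ and $f_3 \colon \pi^3 \to \pi'$, where we change base points along $m\gamma_0$ and $m(\gamma_0\gamma_1)$, respectively. Under $K_i$ the base point moves along $m\gamma_i$, and the paths $m\gamma_1,\dots,m\gamma_4$ are homotopic relative to end points in $E'[m]$. Therefore
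\[
f_1(c) = f_2(c,c) \quad (c \in \pi), \qquad f_2 = f_3 \circ s_i \quad (1 \leq i \leq 4).
\]
Let $c \in \pi$. Using $s_1$ and $s_2$, we find
\[
f_3(c,1,1)\,f_3(1,c,1) = f_3(c,c,1) = f_2(c,1) = f_3(c,1,1),
\]
so $f_3(1,c,1) = 1$. But $(1,c,1) = s_3(1,c) = s_4(c,1)$, and hence $f_2(1,c) = f_2(c,1) = 1$. Thus $f_1(c) = f_2(c,1)f_2(1,c) = 1$.
\end{proof}

The criterion follows by applying this lemma once in each dimension.

\begin{theorem}\label{Thm:criterion}
Every finitely generated monoid with a diagonal system is of type bi-$\F_\infty$.
\end{theorem}
\begin{proof}
Call the monoid $M$. We construct finite augmented $M$-complexes $X_1 \subseteq X_2 \subseteq \cdots$ such that $X_n$ is the $n$-skeleton of $X_{n+1}$ and has $(n-1)$-connected fibres. Their union then has contractible fibres, and finitely many free cells in each dimension. Let $X_1$ be the two-sided Cayley graph, and let $v = (1,1)$.

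Suppose $X_n$ is given. Any sphere in a fibre can be filled by attaching a free cell, and the augmentation extends over this cell. Filling all spheres in each dimension $n, n+1, \dots$ in turn, we obtain an augmented $M$-complex $E$ with contractible fibres and $n$-skeleton $X_n$. Apply Lemma~\ref{Lem:key} with $X = X_n$, and let $X_{n+1}$ be the $(n+1)$-skeleton of $E'$. For each $m \in M$, the fibre $X_{n+1}[m]$ is $(n-1)$-connected, and the map
\[
\pi_n(X_n[m],mv) \to \pi_n(X_{n+1}[m],mv) \cong \pi_n(E'[m],mv)
\]
is both surjective and trivial. So $X_{n+1}[m]$ is $n$-connected.
\end{proof}

\subsection{Embedding theorems}
Lemma~\ref{Lem:examples} allows $B$ to contain arbitrary partial maps, and one partial map is enough to store a countable monoid. This gives our main theorem.

\begin{theorem}\label{Thm:main}
Every countable monoid $S$ embeds in a finitely generated monoid $M$ of type bi-$\F_\infty$. If $S$ is inverse, then $M$ can be taken to be inverse.
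\end{theorem}
\begin{proof}
Let $S$ act faithfully on the first coordinate of $\Omega = S \times \N$. We use the Wagner--Preston representation if $S$ is inverse, and right multiplication otherwise. List $S$ as $x_0,x_1,\dots$, allowing repetitions, and list $\Omega$ as $c_0,c_1,\dots$ without repetitions. Define
\[
\iota \colon p \mapsto \langle p,c_0\rangle, \qquad
\tau \colon \langle p,c_n\rangle \mapsto \langle p,c_{n+1}\rangle, \qquad
g \colon \langle p,c_n\rangle \mapsto \langle px_n,c_n\rangle .
\]
Then $\iota$ and $\tau$ are injective, and $x_n = \iota\tau^n g\tau^{-n}\iota^{-1}$. Let $B$ consist of $g$ together with $\alpha,\sigma,\delta,\iota,\tau$ and their inverses. If $S$ is inverse, then $g$ is a partial injection, and we include $g^{-1}$ too. Now $S \leq M_B$, and we conclude by Lemma~\ref{Lem:examples} and Theorem~\ref{Thm:criterion}.
\end{proof}

We can now answer the question of Gray \& Steinberg.

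\begin{corollary}\label{Cor:question}
There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated inverse monoids of type bi-$\F_\infty$. All but countably many of them have no recursive presentation, and so no finite presentation, either as monoids or as inverse monoids.
\end{corollary}
\begin{proof}
There are $2^{\aleph_0}$ finitely generated groups up to isomorphism \cite{Neumann}. Each embeds in such a monoid by Theorem~\ref{Thm:main}, and a countable monoid contains only countably many of them. There are only countably many recursive presentations.
\end{proof}

Diagonals also remove the obstruction found by Schein, since they allow the commutation of all idempotents to be derived from finitely many relations. The calculation which shows this is modelled on the calculus of discrete inverse categories, cf.\ Giles \cite{Giles}.

\begin{theorem}\label{Thm:fp}
Let $S = \Inv\langle A \mid \mathcal{R}\rangle$ with $A$ and $\mathcal{R}$ finite. Then $S$ embeds in an inverse monoid which is of type bi-$\F_\infty$ and finitely presented as a monoid.
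\end{theorem}
\begin{proof}
Represent $S$ by partial injections of $\Omega$ as above. Let $B$ be the alphabet consisting of $A \cup \{\alpha,\sigma,\delta\}$ and formal inverses of these letters, and let $M_B \geq S$ be the corresponding inverse monoid from Lemma~\ref{Lem:examples}. It is generated by $C = B \sqcup \{b' : b \in B\}$, where $b'$ represents $b \otimes 1$ and has formal inverse $(b^{-1})'$. Define an endomorphism $\lambda$ of $C^\ast$, and an operation on words, by
\[
\lambda(b) = b', \qquad \lambda(b') = \alpha b'\alpha^{-1}, \qquad u \otimes w = \lambda(u)\,\sigma\lambda(w)\sigma^{-1}.
\]
By \eqref{Eq:assoc}, these induce $x \mapsto x \otimes 1$ and $\otimes$ on $M_B$. Choose words for $d_1,\dots,d_4,\kappa$, and put $\bar\delta = \delta^{-1}$. Let $Q$ consist of the following relations, where $c$ and $c_1$ range over $C$:
\begin{enumerate}
\item $\alpha\alpha^{-1} = \alpha^{-1}\alpha = \sigma\sigma^{-1} = \sigma^{-1}\sigma = 1$, and $\lambda^2(c) = \alpha\lambda(c)\alpha^{-1}$;
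\item $(c \otimes 1)(1 \otimes c_1) = (1 \otimes c_1)(c \otimes 1)$;
\item the equations \eqref{Eq:D2}, and the equations \eqref{Eq:D1} for $(x,y) = (c,1)$ and $(x,y) = (1,c)$, with $\mu$ and $\nu$ written in terms of $\otimes$ as in Lemma~\ref{Lem:examples};
\item $\delta(c \otimes 1) = c\,\delta(1 \otimes c^{-1})$ and $\delta(1 \otimes c) = c\,\delta(c^{-1} \otimes 1)$;
\item the relations $\mathcal{R}$.
\end{enumerate}
All of these hold in $M_B$; for instance, both sides of the first relation in (4) are $p \mapsto \langle pc,p\rangle$. Hence so do the relations $\lambda(Q)$. Let $N$ be the monoid with finite presentation $\langle C \mid Q \cup \lambda(Q)\rangle$. It maps onto $M_B$.

By (1), we have $\lambda^2(w) = \alpha\lambda(w)\alpha^{-1}$ in $N$ for every word $w$. So the relations $\lambda^2(Q)$ hold in $N$, and $\lambda$ induces an endomorphism of $N$. By (1) and (2), $\otimes$ then induces a homomorphism $N^2 \to N$. The pairs $(x,y)$ satisfying \eqref{Eq:D1} form a submonoid of $N^2$, so (3) gives $N$ a diagonal system. By Theorem~\ref{Thm:criterion}, $N$ is of type bi-$\F_\infty$.

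We claim that $N$ is inverse. If the first relation in (4) holds with words $u$ and $w$ in place of $c$, then it holds for $uw$, because
\[
\delta(uw \otimes 1) = u\,\delta(w \otimes 1)(1 \otimes u^{-1}) = uw\,\delta(1 \otimes w^{-1}u^{-1}).
\]
So it holds for all words, and by symmetry so does the second. For $e = ww^{-1}$ we obtain $\delta(e \otimes 1) = w\,\delta(w^{-1} \otimes w^{-1}) = e\delta$, and similarly $\delta(1 \otimes e) = e\delta$. If also $f = uu^{-1}$, it follows that
\begin{gather*}
w\delta = \delta(w \otimes 1)(1 \otimes w) = w\,\delta(1 \otimes w^{-1}w) = ww^{-1}w\,\delta, \\
ef\delta = e\,\delta(1 \otimes f) = \delta(e \otimes f) = f\,\delta(e \otimes 1) = fe\,\delta .
\end{gather*}
Since $\delta\delta^{-1} = 1$, we may cancel $\delta$ on the right. Thus $N$ satisfies all the defining relations of the free inverse monoid, which proves the claim. Finally, (5) gives a homomorphism $S \to N$. It is injective, since its composite with $N \to M_B$ is.
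\end{proof}

In particular, every free inverse monoid of finite rank lies in such a monoid. More generally, we have the following.

\begin{corollary}\label{Cor:higman}
A finitely generated inverse monoid $S$ is recursively presented if and only if it embeds in an inverse monoid which is of type bi-$\F_\infty$ and finitely presented as a monoid.
\end{corollary}
\begin{proof}
A finitely generated submonoid of a finitely presented monoid is recursively presented. Conversely, if $S$ is recursively presented, then by Belyaev's theorem \cite{Belyaev} it is a subsemigroup of an inverse monoid $T$ with a finite inverse monoid presentation. Let $e \in T$ be the identity of $S$. Form the inverse monoid $T'$ by adjoining a generator $z$ and the relations $zz^{-1} = 1$ and $z^{-1}z = e$. The Wagner--Preston action of $T$ on $T \times \N$ extends to $T'$, with $z$ acting as a bijection from $T \times \N$ onto the domain of $e$. Hence $s \mapsto zsz^{-1}$ is a monoid embedding $S \to T'$. Now apply Theorem~\ref{Thm:fp} to $T'$.
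\end{proof}

\section{A converse for special inverse monoids}

\noindent We now turn to a class in which homology does detect finite presentability. Throughout this section,
\[
M = \Inv\langle A \mid r_1 = \cdots = r_k = 1\rangle
\]
is $E$-unitary and $A$ is finite. This covers the free inverse monoids of finite rank, and also all one-relator presentations with a cyclically reduced relator \cite{IMM}. Let $L$ and $R$ be the sets of left and right units of $M$. Let $G$ be the maximal group image of $M$, and let $P \subseteq G$ be the image of $R$.

\subsection{Closed graphs}
Call a folded $A$-labelled graph \textit{closed} if each $r_i$ labels a closed path at every vertex. We use three standard facts about the Sch\"utzenberger graph $\SG(w)$ of a word $w$.
\begin{itemize}
\item[(S1)] A word $u$ labels a path from the initial to the terminal vertex of $\SG(w)$ if and only if $w \leq u$ in the natural partial order of $M$. Every path labelled $w$ in a closed graph extends to a morphism from $\SG(w)$ \cite{Stephen}.
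\item[(S2)] Filling in the closed paths labelled $r_i$ at all vertices of $\SG(w)$ gives a simply connected complex \cite{Steinberg}.
\item[(S3)] $\SG(w)$ is the subgraph of the Cayley graph of $G$ induced on $\bigcup gP$, where $g$ ranges over the vertices of a path labelled $w$ \cite[Lemma~3.2]{GK}.
\end{itemize}
By (S1), words which are equal in $M$ label paths between the same pairs of vertices in any closed graph. In particular, a word representing a right unit can be read from every vertex.

\subsection{A criterion for finite presentability}
The implication (2) $\Rightarrow$ (3) below is a two-sided counterpart of the use of incomparable idempotents in \cite{NB}.

\begin{theorem}\label{Thm:special}
The following are equivalent:
\begin{enumerate}
\item $M$ is finitely presented as a monoid;
\item $M$ is of type bi-$\FP_2$;
\item there is a finite set $F \subseteq M$ such that every element of $M$ lies below some element of $LFR$ in the natural partial order.
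\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) holds for all monoids \cite[Theorem~7.12]{GS22}.

(2) $\Rightarrow$ (3). In the two-sided Cayley graph over $A \cup A^{-1}$, let $\partial w$ be the sum of the edges $(w_1,x,w_2)$ over all factorisations of the word $w$ as $w_1xw_2$ with $x$ a letter. The bimodule of $1$-cycles is generated by the $\partial u - \partial v$ with $u = v$ in $M$ (see \cite[\S7]{GS22}). It is finitely generated by Schanuel's lemma, so for some $n$ the relations with $|u|,|v| \leq n$ suffice. Consequently, if $\theta$ is a $1$-cochain and $\theta(\partial w)$ is unchanged by applying these short relations to subwords of $w$, then $\theta(\partial w)$ depends only on the value of $w$ in $M$.

Let $\Gamma$ be the Sch\"utzenberger graph of $m \in M$, with initial vertex $g_1$ and terminal vertex $g_2$. Put $D_i = \{g \in \Gamma : g_i \in gP\}$. The subgraph $\Gamma_i$ induced on $\Gamma \setminus D_i$ is closed. Suppose that $D_1$ and $D_2$ are at distance greater than $n$ in $\Gamma$, and let $\gamma$ label a shortest path between them, from $p \in D_1$ to $q \in D_2$.

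Set $\theta(w_1,x,w_2) = 1$ if $w_1$ labels a path in $\Gamma_2$ from $p$ to a vertex $g \in D_1$, and $w_2$ labels a path in $\Gamma_1$ from $gx$ to $q$. Otherwise set it to $0$. This is well defined on edges, since $\Gamma_1$ and $\Gamma_2$ are closed. Then $\theta(\partial w) = 1$ if $w$ labels a path in $\Gamma$ from $p$ to $q$ on which all visits to $D_1$ precede all visits to $D_2$, and otherwise $\theta(\partial w) = 0$.

Let $u = v$ be a short relation. A subpath labelled $u$ meets at most one of the $D_i$. It meets $D_i$ if and only if the parallel path labelled $v$ does, again because $\Gamma_i$ is closed. So short relations preserve $\theta(\partial w)$. But this number is $1$ for $\gamma$ and $0$ for $\gamma\gamma^{-1}\gamma$, a contradiction. Thus some word $f$ of length at most $n$ labels a path from $D_1$ to $D_2$. It follows that $r^{-1}fs$ labels a path from $g_1$ to $g_2$ for some $r,s \in R$, and so $m \leq r^{-1}fs$.

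(3) $\Rightarrow$ (1). Let $n \geq 1$ bound the lengths of the elements of $F$. Suppose that $a \in A$ and $a,a^{-1} \notin R$. Then no $a$-edge meets the root of $\SG(1)$, so $\SG(a^{n+1})$ is a path with a separate copy of $\SG(1)$ attached at each vertex. Paths labelled by right units stay inside these copies, so $a^{n+1}$ violates (3). Hence, after replacing some generators by their inverses, we may assume $A \subseteq R$. For each element of $P$ of length at most $n$ in $G$, fix a path to it from $1$ in $\SG(1)$. Let $\ell$ bound the lengths of these finitely many paths.

Let $N$ be the monoid on $A \cup A^{-1}$ defined by all relations of $M$ up to a length which we now specify. Write $[w]$ for the value of $w$ in $N$, and note that formal inversion induces an involution of $N$. We first require $[aa^{-1}] = 1$ for $a \in A$. Then the graph $\Lambda$ with vertex set $N$ and edges $z \xrightarrow{a} za$, for $a \in A$, is folded. A word $w$ can be read from $z$ in $\Lambda$ if and only if $z[ua^{-1}a] = z[u]$ for each prefix $ua^{-1}$ of $w$ with $a \in A$, and it then ends at $z[w]$. These equations hold in $M$ whenever $zww^{-1} = z$ does. So, by taking the length large enough, we can ensure that each $r_i$ labels a closed path at $1$, and that $\gamma^{-1}$ can be read from $[\gamma]$ whenever $|\gamma| \leq n + \ell$. Left multiplications are endomorphisms of $\Lambda$, so $\Lambda$ is closed.

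We claim that $w^{-1}$ can be read from $[w]$ for every word $w$. Granting this, suppose $w = w'$ in $M$. Then $w^{-1}$ and $w'^{-1}$ can both be read from $[w']$, with the same end point, so $[w'w^{-1}] = [w'w'^{-1}]$. Applying the involution gives $[ww'^{-1}] = [w'w'^{-1}]$. Since $w'^{-1}$ can be read from both $[w]$ and $[w']$, we get
\[
[w] = [ww'^{-1}w'] = [w'w'^{-1}w'] = [w'].
\]
Hence $N = M$, as required.

We prove the claim by induction on $|w|$, and may assume $w = xw_0y$ for letters $x,y$. Let $w$ run from $1$ to $q$ in the Cayley graph of $G$. Let $\Gamma,\Gamma',\Gamma''$ be the graphs given by (S3) for this path and for its subpaths $xw_0$ and $w_0y$. By induction, left multiplication and (S1), there are morphisms $\varphi \colon \Gamma' \to \Lambda$ and $\Gamma'' \to \Lambda$, sending the terminal vertices to $[xw_0]$ and $[w]$ respectively. If $q \in \Gamma'$ then $\Gamma' = \Gamma$, and if $1 \in \Gamma''$ then $\Gamma'' = \Gamma$. In either case we are done, so assume that $q \notin \Gamma'$ and $1 \notin \Gamma''$. In particular $y = a^{-1}$ for some $a \in A$.

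Let $\Delta \cong \SG(1)$ be the subgraph induced on $qP$, and let $\chi \colon \Delta \to \Lambda$ be the morphism with $\chi(q) = 1$. Every vertex of $\Gamma$ lies in $\Gamma'$ or $\Delta$. Each of these graphs contains, with any vertex, the $A$-edges and relator paths which start there. By (S2) and the Mayer--Vietoris sequence, $\Gamma' \cap \Delta$ is connected. The element $\varphi(z)\chi(z)^{-1}$ does not change when $z$ moves along an edge of $\Gamma' \cap \Delta$, since $[bb^{-1}] = 1$ for $b \in A$. Evaluating at $z = qa$ gives
\begin{equation}\label{Eq:slide}
[w] = \varphi(z)\chi(z)^{-1} \qquad \text{for all } z \in \Gamma' \cap \Delta.
\end{equation}

By (3), there is a path of length at most $n$ in $\Gamma$ from some $g$ to some $h$, where $1 \in gP$ and $q \in hP$. As $1 \notin \Gamma''$, we have $g \notin \Gamma''$, so $g \in P \subseteq \Gamma'$. Similarly $h \notin \Gamma'$, so $h \in qP$ and $hP = qP$. Follow this path until it is about to leave $\Gamma'$ for the first time, reading a word $f$ and arriving at $z$. The next edge lies in $\Delta$, so $z \in \Gamma' \cap \Delta$. Thus $h^{-1}z \in P$, and it has length at most $n$ in $G$. Let $t$ label the path fixed above for $h^{-1}z$, and put $\gamma = ft^{-1}$, so that $|\gamma| \leq n + \ell$.

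Let $u$ label a path in $\Delta$ from $q$ to $h$. Since $hP = qP$, both $u$ and $u^{-1}$ represent right units. They can therefore be read from every vertex of $\Lambda$, and $[u^{-1}u] = 1$. Now $\varphi(z) = \varphi(g)[f]$ and $\chi(z) = [ut]$, so \eqref{Eq:slide} gives $[wu] = \varphi(g)[\gamma]$. Hence $u\gamma^{-1}$ can be read from $[w]$, and so can
\[
u\gamma^{-1}\,\gamma u^{-1}\,(w_0y)^{-1}.
\]
Read from $q$, this word labels a path in $\Gamma$ which visits $g$ and all vertices of the subpath $w_0y$. As $1 \in gP$, the graph given by (S3) for this path is all of $\Gamma$. By (S1) there is a morphism $\Gamma \to \Lambda$ with $q \mapsto [w]$, which proves the claim.
\end{proof}

When the group of units is finite, the criterion takes a form resembling the theorem of Cho \& Ru\v{s}kuc \cite{CR}, with $\mathscr{D}$-classes in place of idempotents. Schein's theorem is the case $k = 0$.

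\begin{corollary}
If $M$ has finitely many $\mathscr{D}$-classes, then it is finitely presented as a monoid. The converse holds if $M$ has finitely many units.
\end{corollary}
\begin{proof}
The $\mathscr{D}$-classes correspond to the Sch\"utzenberger graphs up to translation in $G$. Write the vertex set of such a graph $\Gamma$ as an irredundant union $g_1P \cup \dots \cup g_jP$. If there are finitely many graphs, then the distances in $\Gamma$ between the $g_i$ are uniformly bounded, which gives condition (3). Conversely, suppose that (3) holds, and that the image $U = P \cap P^{-1}$ of the group of units is finite. By irredundancy, any $g \in \Gamma$ with $g_i \in gP$ lies in $g_iU$. Apply (3) to the element with graph $\Gamma$, initial vertex $g_1$ and terminal vertex $g_i$. It shows that $g_1^{-1}g_i$ lies in the finite set $U\bar FU$, where $\bar F$ is the image of $F$ in $G$. So there are finitely many graphs up to translation.
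\end{proof}

Outside the class treated in this section, we do not know whether an inverse monoid which has a finite \textit{inverse monoid} presentation, and is of type bi-$\FP_2$, must be finitely presented as a monoid.

\end{document}
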